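\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\snr}{\mathrm{SNR}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\pf}{\noindent\textbf{Proof}: }
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\title{A Single-Tone Proof of the Wideband Capacity of\\
On-Off Frequency-Shift Keying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In on-off frequency-shift keying (OOFSK), each symbol is either silence or
one of $M$ orthogonal tones. Gursoy, Poor and Verd\'u found the capacity of
this format over fading channels and proved, by martingale convergence, that
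it tends to a scalar divergence as $M$ grows. It is shown here that the limit
follows from one chain of inequalities, obtained by ignoring every tone
except the transmitted one. The argument is the same for perfect and
imperfect receiver side information, needs only a finite second moment of
the fading, and gives an error bound for every $M$. The same bound yields the
minimum bit energy under a peak power limit. The remaining power-efficiency
results are also proved, and phase modulation is shown to add to the capacity
an explicit term that does not depend on $M$.

\medskip
\noindent\emph{Keywords:} Orthogonal signaling, on-off keying, fading
channels, channel capacity, data processing inequality, wideband slope.
\end{abstract}

\section{Introduction}

When energy is scarce and bandwidth is plentiful, orthogonal signaling is a
natural way to communicate. Its performance is measured by the received
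energy per reliably transmitted bit, which in Gaussian noise is at least
$N_0\log 2$. To find how close a given format comes to this value one needs
its capacity. For $M$ orthogonal signals the capacity is an $M$-dimensional
integral, and so its limiting forms are of particular interest.

Butman and Klass \cite{BK} used martingales to find the large-$M$ capacity of
noncoherent frequency-shift keying. Gursoy, Poor and Verd\'u \cite{GPV}
allowed fading and a duty factor $\nu$. Their central result
\cite[Props.~1--4]{GPV} is the capacity of the resulting OOFSK format
together with its limit as $M\to\infty$, and they go on to find bit energies
and wideband slopes. Their proof of the limit follows \cite{BK}. It forms an
average of $M$ likelihood ratios, applies the convergence theorem for
reversed submartingales and the strong law of large numbers, and then
justifies averaging over the fading.

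The same question arises for pulse-position modulation (PPM). Hamkins
\emph{et al.} \cite{HKMM} expressed the PPM capacity through divergences and
found its asymptote in $M$. The limit also appears in the work of Su, Cheng
and Wang \cite{SCW} on shuffled messages. The shortest earlier argument known
to us is that of Zwoli\'nski, Jarzyna and Banaszek \cite[Appendix]{ZJB}, for
PPM with binary slot outputs. They write the mutual information in terms of a
sum of $M$ likelihood ratios and apply Jensen's inequality to the $M-1$ idle
slots, a step also used by Hou and Kramer \cite{HK} for channel
resolvability. For the converse they invoke Verd\'u's theorem on capacity per
unit cost \cite{V90}.

In this paper, we prove the limit theorem of \cite{GPV} without forming the
sum of likelihood ratios. Two ingredients are taken from \cite{V90}:
comparing the output with pure noise, and dropping the contribution of the
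silent symbol. The simplification is to replace the remaining $M$-dimensional
divergence by the divergence between its first marginals. For $\nu=1$ this
gives at once the lower bound computed in \cite{ZJB}. The passage to the
limit, fading included, then uses only that the received energy has a finite
mean and a density at most one.

Section \ref{sec:model} fixes the model. Section \ref{sec:energy} proves the
main result, Propositions \ref{p:cap} and \ref{p:lim}, and applies it to
power efficiency. Section \ref{sec:phase} treats phase modulation, and
Section \ref{sec:concl} concludes. All twelve propositions of \cite{GPV} are
recovered, and none is assumed. The two appendices contain second-order
calculations and are not needed for the main result.

\section{Channel Model}\label{sec:model}

We use the model of \cite{GPV} at the output of the correlator bank. The
$k$th input is $X_k\in\{0,1,\dots,M\}$, where $0$ denotes silence and
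$\Pr(X_k\ne0)=\nu\in(0,1]$. The outputs are
\[
Y_{k,i}=\alpha h_ke^{j\theta_k}\,1\{X_k=i\}+n_{k,i},\qquad
1\le i\le M,\qquad \alpha^2=\snr/\nu .
\]
The $n_{k,i}$ are i.i.d.\ $\CN(0,1)$. The fading is stationary and ergodic,
with mean $d$, variance $\gamma^2$ and power $m=|d|^2+\gamma^2\in(0,\infty)$.
Input, fading and noise are independent. An energy detector retains only the
vector $\R_k$ with entries $|Y_{k,i}|^2$, whose law does not involve the
phase $\theta_k$. The receiver also has side information $S_k$, of one of two
kinds:
\begin{itemize}
\item \emph{Perfect}: $S_k=|h_k|$, and the fading law is arbitrary.
\item \emph{Imperfect}: $S_k$ is constant, and the $h_k$ are i.i.d.\
$\CN(d,\gamma^2)$.
\end{itemize}
In both cases the channel is memoryless given the side information. As in
\cite{GPV}, the capacity in nats per symbol is
$C_M=\lim_N N^{-1}\sup I(X^N;\R^N|S^N)$. From now on we omit the time index.
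\emph{All densities are conditional on $S$, and all divergences are averaged
over $S$}, unless $S$ is said to be fixed.

The energy of an idle tone has density $q(r)=e^{-r}$. Let $p$ be the density
of the energy $R=|\alpha h+n|^2$ of the active tone. Then
\begin{equation}\label{eq:facts}
p\le1\qquad\text{and}\qquad E\{R\}=1+\alpha^2m<\infty .
\end{equation}
Indeed, the density of $\alpha h+n$ is at most $1/\pi$, and $p(r)$ is $\pi$
times its average over the circle $|y|^2=r$. With $f=p/q$, it follows that
\[
\D:=D(p\|q)=E\{\log f(R)\}\le E\{R\}<\infty .
\]
The density of $\R$ given $X=i$, and its density when the tones are
equiprobable, are
\[
W_0(\mathbf r)=\prod_{l=1}^Mq(r_l),\qquad
W_i(\mathbf r)=W_0(\mathbf r)f(r_i)\ \ (i\ge1),\qquad
\Wb=(1-\nu)W_0+\frac\nu M\sum_{i=1}^MW_i .
\]
To obtain explicit formulas we record that $p$ is a noncentral chi-square
density, so that
\begin{equation}\label{eq:f}
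f(r)=\frac1{1+w}\exp\Big(\frac{wr-b}{1+w}\Big)
I_0\Big(\frac{2\sqrt{br}}{1+w}\Big),\qquad
(b,w)=\begin{cases}(\alpha^2|h|^2,\,0)&\text{perfect},\\
(\alpha^2|d|^2,\,\alpha^2\gamma^2)&\text{imperfect}.\end{cases}
\end{equation}
Here $I_0(2\sqrt x)=\sum_{k\ge0}x^k/(k!)^2$ lies between $1$ and $e^x$, and
$E\{R|S\}=1+b+w$.

\section{Capacity of OOFSK with Energy Detection}\label{sec:energy}

We first determine the capacity and its limit, and then turn to power
efficiency. The normalized received bit energy is
$E_b^r/N_0=m\,\snr\log2/C_M$. Its value at zero spectral efficiency and the
wideband slope are \cite{V02,GPV}
\begin{equation}\label{eq:wide}
\frac{E_b^r}{N_0}\Big|_0=\frac{m\log2}{\dot C_M(0)},\qquad
S_0=\frac{2\dot C_M(0)^2}{-M\ddot C_M(0)},
\end{equation}
where $\dot C_M(0)$ and $\ddot C_M(0)$ denote the limits of $C_M/\snr$ and
$2(C_M-\dot C_M(0)\snr)/\snr^2$ as $\snr\to0$.

\subsection{Perfect and Imperfect Receiver Side Information}

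The two cases are handled together. The first expression below is that of
\cite[Props.~1 and 3]{GPV}. The second also occurs in \cite[App.~B]{GPV}; see
\cite{HKMM} for PPM.

\begin{proposition}\label{p:cap}
Let $\Delta=D(\Wb\|W_0)$. Then
\begin{equation}\label{eq:cap}
C_M=(1-\nu)D(W_0\|\Wb)+\nu D(W_1\|\Wb)=\nu\D-\Delta .
\end{equation}
\end{proposition}

\pf Take any input with duty factor $\nu$, and let $W$ be its output density.
Averaging $\log(W_X/W)=\log(W_X/W_0)-\log(W/W_0)$ gives
\begin{equation}\label{eq:golden}
I(X;\R|S)=\nu\D-D(W\|W_0).
\end{equation}
The $M$ cyclic shifts of the coordinates turn $W$ into densities that have
the same divergence from $W_0$ and average to $\Wb$. By convexity,
$D(W\|W_0)\ge\Delta$. Equiprobable tones are therefore optimal, and both
expressions in (\ref{eq:cap}) equal their mutual information. Finally,
conditional memorylessness gives
$I(X^N;\R^N|S^N)\le\sum_kI(X_k;\R_k|S_k)$, with equality for independent
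inputs. \eop

The next result contains the limit theorem \cite[Props.~2 and 4]{GPV}.

\begin{proposition}\label{p:lim}
For every $M$, $\nu$ and $\snr$,
\begin{equation}\label{eq:main}
\D-E\Big\{\log\Big(1+\frac\nu Me^R\Big)\Big\}\ \le\ \frac{C_M}{\nu}\ \le\ \D .
\end{equation}
For fixed $\alpha$, $C_M/\nu\to\D$ as $\nu/M\to0$. In particular,
$\lim_{M\to\infty}C_M=\nu\D$.
\end{proposition}

\pf Put $\epsilon=\nu/M$. The first marginal of $W_1$ is $p$, and that of
$\Wb$ is $(1-\epsilon)q+\epsilon p\le q+\epsilon$. Passing to marginals
cannot increase a divergence, since by the chain rule it removes a
nonnegative conditional divergence. Hence (\ref{eq:cap}) gives
\begin{align*}
\D\ \ge\ \frac{C_M}\nu\ \ge\ D(W_1\|\Wb)
&\ \ge\ D\big(p\,\|\,(1-\epsilon)q+\epsilon p\big)\\
&\ \ge\ E\Big\{\log\frac{p(R)}{q(R)+\epsilon}\Big\}
\ =\ \D-E\{\log(1+\epsilon e^R)\}.
\end{align*}
Since $0\le\log(1+\epsilon e^R)\le1+R$, the last expectation tends to zero
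with $\epsilon$ by dominated convergence. \eop

\begin{remark}\normalfont
Let $\tilde x$ equal $\alpha$ with probability $\nu$ and $0$ otherwise. The
limit is written in \cite{GPV} as the divergence of $|h\tilde x+n|^2$ from
$|n|^2$, conditional on $(\tilde x,S)$. This equals $\nu\D$, because
$\tilde x=0$ contributes nothing. Taking logarithms in (\ref{eq:f}) gives the
explicit value
\begin{equation}\label{eq:D}
\D=E\Big\{b+w-\frac{2b}{1+w}-\log(1+w)
+\log I_0\Big(\frac{2\sqrt{bR}}{1+w}\Big)\Big\}.
\end{equation}
\end{remark}

\begin{remark}\normalfont
The two proofs use (\ref{eq:facts}) but not (\ref{eq:f}). They therefore
apply unchanged to unknown i.i.d.\ fading with any law of finite power.
\end{remark}

\subsection{Limited Peak-to-Average Power Ratio}

Here $\nu$ stays fixed as $\snr\to0$. The following bound contains
\cite[Prop.~5]{GPV} and its extension to fading, and it is uniform in $M$.

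\begin{proposition}\label{p:par}
With either kind of side information,
\[
C_M\le\snr\;E\big\{\min\big(|h|^2,\ \snr\,|h|^4/\nu\big)\big\}.
\]
Thus for fixed $\nu$ we have $\dot C_M(0)=0$, and the bit energy at zero
spectral efficiency is infinite.
\end{proposition}

\pf Since $X$ is independent of $h$, revealing $|h|$ cannot decrease the
mutual information. So it suffices to treat the perfect case. Fix $|h|$. By
(\ref{eq:f}), $\log f(R)\le b(R-1)$, and the right side has mean $b^2$. By
data processing, the divergence of $p$ from $q$ is also at most that of
$\CN(\sqrt b,1)$ from $\CN(0,1)$, which is $b$. Hence
$\D\le E\{\min(b,b^2)\}$. Now use $C_M\le\nu\D$ and dominated convergence.
\eop

\subsection{Limited Peak Power}

Now the normalized peak power $\alpha^2=\eta$ stays fixed, so that
$\nu=\snr/\eta$. Low power is then another instance of the limit $\nu/M\to0$.
Substituting (\ref{eq:D}) in the next result gives the four formulas of
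\cite[Prop.~6]{GPV}.

\begin{proposition}\label{p:peak}
For fixed $\eta$, $C_M$ is a concave function of $\snr\in[0,\eta]$, and
\begin{equation}\label{eq:peak}
\frac{E_b^r}{N_0}\Big|_{\min}=\frac{\eta m\log2}{\D},\qquad
S_0=\frac{2\D^2}{\chi},
\end{equation}
with $S_0=0$ if $\chi=\infty$. Here $1+\chi=E\{I_0(2\eta|h|^2)\}$ in the
perfect case. In the imperfect case, $\chi=\infty$ if $\eta\gamma^2\ge1$, and
otherwise
\begin{equation}\label{eq:chi}
1+\chi=\frac1{1-\eta^2\gamma^4}
\exp\Big(\frac{2\eta^2\gamma^2|d|^2}{1-\eta^2\gamma^4}\Big)
I_0\Big(\frac{2\eta|d|^2}{1-\eta^2\gamma^4}\Big).
\end{equation}
\end{proposition}

\pf The channel is fixed and the optimal input law is affine in $\snr$. Hence
$C_M$ is concave, and it vanishes at $0$. The supremum of $C_M/\snr$ is thus
its limit at $0$, which is $\D/\eta$ by Proposition \ref{p:lim}. Appendix
\ref{app:peak} shows that $\Delta/\nu^2\to\chi/(2M)$. By (\ref{eq:cap}),
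$\ddot C_M(0)=-\chi/(M\eta^2)$, and (\ref{eq:wide}) gives the slope. \eop

\section{Capacity with Phase Modulation}\label{sec:phase}

In the format called OOFPSK in \cite{GPV}, the input is $(X,\theta)$ and the
decoder sees $\Y=(Y_1,\dots,Y_M)$. Perfect side information now means $S=h$,
which leaves $p$, $\D$ and $\Delta$ unchanged. We write $C_M^\phi$ for the
capacity.

\subsection{Perfect and Imperfect Receiver Side Information}

No further limit argument is needed, because the dependence on $M$ is the
same as under energy detection.

\begin{proposition}\label{p:phase}
Let $\D^\phi=\alpha^2m-\log(1+w)$, with $w$ as in (\ref{eq:f}). Then
\begin{equation}\label{eq:phase}
C_M^\phi=\nu\D^\phi-\Delta=C_M+\nu(\D^\phi-\D),
\end{equation}
and $\lim_{M\to\infty}C_M^\phi=m\,\snr-\nu\log(1+w)$.
\end{proposition}

\pf For fixed $S$ and $\theta$, the active output is complex Gaussian with
variance $1+w$ and a mean of modulus $\sqrt b$. Its divergence from
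$\CN(0,1)$ is $b+w-\log(1+w)$, which averages to $\D^\phi$. As in
(\ref{eq:golden}), every input with duty factor $\nu$ satisfies
\[
I(X,\theta;\Y|S)=\nu\D^\phi-D(p_{\Y}\|p_{\mathbf n}),
\]
where $p_{\mathbf n}$ is the density of the noise vector. Data processing
gives $D(p_{\Y}\|p_{\mathbf n})\ge D(W\|W_0)\ge\Delta$. Equality holds for
equiprobable tones with an independent uniform phase, because both densities
are then functions of $\R$. Blocks are handled as in Proposition \ref{p:cap},
and the limit follows from Proposition \ref{p:lim}. \eop

\begin{remark}\normalfont
The limit is \cite[Props.~8 and 10]{GPV}. Under the optimal input,
$-\log W_0(\R)$ is the total received energy, whose mean is $M+m\,\snr$. So
(\ref{eq:phase}) can also be written
$C_M^\phi=-M-\nu\log(1+w)-E\{\log\Wb(\R)\}$, which is
\cite[Props.~7 and 9]{GPV}.
\end{remark}

\subsection{Limited Peak-to-Average Power Ratio}

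Expanding (\ref{eq:phase}) at fixed $\nu$ gives \cite[Prop.~11]{GPV}.

\begin{proposition}\label{p:parphase}
Fix $\nu$. In the perfect case, $\dot C_M^\phi(0)=m$ and
$\ddot C_M^\phi(0)=-E\{|h|^4\}/M$, and
\[
\frac{E_b^r}{N_0}\Big|_{\min}=\log2,\qquad S_0=\frac{2m^2}{E\{|h|^4\}} .
\]
In the imperfect case, $\dot C_M^\phi(0)=|d|^2$ and
$\ddot C_M^\phi(0)=\gamma^4/\nu-m^2/M$. In terms of the Rician factor
$\K=|d|^2/\gamma^2$, the formulas (\ref{eq:wide}) become
\[
\frac{E_b^r}{N_0}\Big|_0=\Big(1+\frac1\K\Big)\log2,\qquad
S_0=\frac{2\K^2}{(1+\K)^2-M/\nu}.
\]
\end{proposition}

\pf See Appendix \ref{app:par}.

\subsection{Limited Peak Power}

The last result is \cite[Prop.~12]{GPV}.

\begin{proposition}
For fixed $\alpha^2=\eta$, $C_M^\phi$ is concave in $\snr$. The formulas
(\ref{eq:peak}) hold with the same $\chi$, and with $\D$ replaced by $\eta m$
in the perfect case and by $\eta m-\log(1+\eta\gamma^2)$ in the imperfect
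case.
\end{proposition}

\pf By (\ref{eq:phase}), $C_M^\phi-C_M=(\D^\phi-\D)\,\snr/\eta$ is linear in
$\snr$. Concavity and the second derivative therefore carry over from
Proposition \ref{p:peak}, while the first derivative becomes $\D^\phi/\eta$.
\eop

\section{Conclusion}\label{sec:concl}

We have shown that the capacity of OOFSK per transmitted tone lies between
two scalar divergences. One compares the active tone with noise, and the
other compares it with a tone that is active with probability $\nu/M$. The
two merge as $\nu/M\to0$, so a single estimate gives both the
infinite-bandwidth capacity and the minimum bit energy at fixed peak power.
Phase modulation shifts the capacity by an explicit term, and the wideband
slopes follow from the quadratic behavior of the divergence between the
output and pure noise.

\appendix

\section{Proof of the Slope Formula in Proposition \ref{p:peak}}
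\label{app:peak}

Let $E_0$ denote expectation when $R_1,\dots,R_M$ are i.i.d.\ with density
$q$ and independent of $S$. Put
\[
V=\frac1M\sum_{i=1}^M\big(f(R_i)-1\big),\qquad
\psi(u)=(1+u)\log(1+u)-u .
\]
Then $\Wb/W_0=1+\nu V$, and given $S$ the terms of $V$ are i.i.d.\ with mean
zero. Using also $u/(1+u)\le\log(1+u)\le u$ for $u>-1$, we have
\begin{equation}\label{eq:psi}
\Delta=E_0\{\psi(\nu V)\},\qquad 0\le\psi(u)\le u^2,\qquad
\lim_{u\to0}\psi(u)/u^2=\tfrac12 .
\end{equation}
Define $\chi=E_0\{f(R_1)^2\}-1$. Then $E_0\{V^2\}=\chi/M$. This remains true
when $\chi=\infty$, because $1+V\ge f(R_1)/M$. Hence
$\Delta/\nu^2\to\chi/(2M)$ as $\nu\to0$, by dominated convergence if
$\chi<\infty$ and by Fatou's lemma otherwise.

We evaluate $\chi$ by the standard device of two independent copies. Let
$z=\alpha he^{j\theta}$ with $\theta$ uniform. Given $S$, the variable $z+n$
is circularly symmetric, so
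\[
f(|y|^2)=E\big\{e^{2\re(z^*y)-|z|^2}\,\big|\,S\big\}.
\]
Write the square of the right side using a conditionally independent copy
$(h',z')$ of $(h,z)$, and average over $y\sim\CN(0,1)$. Since
$E\{e^{2\re(u^*y)}\}=e^{|u|^2}$, this gives
\[
1+\chi=E\big\{e^{2\re(z^*z')}\big\}
=E\big\{e^{2\eta\re(h^*h'e^{j\theta})}\big\}.
\]
In the perfect case $|h'|=|h|$, and the average over $\theta$ is
$I_0(2\eta|h|^2)$. In the imperfect case, the average over $h'$ is
$\exp\big(2\eta\re(h^*de^{j\theta})+\eta^2\gamma^2|h|^2\big)$. Its average
over $h\sim\CN(d,\gamma^2)$ diverges if $\eta\gamma^2\ge1$. Otherwise,
completing the square gives
\[
\frac1{1-\eta^2\gamma^4}
\exp\Big(\frac{2\eta^2\gamma^2|d|^2+2\eta|d|^2\cos\theta}
{1-\eta^2\gamma^4}\Big),
\]
whose average over $\theta$ is (\ref{eq:chi}). \eop

\section{Proof of Proposition \ref{p:parphase}}\label{app:par}

Let $\mu=E\{|h|^2\,|\,S\}$, which is $|h|^2$ in the perfect case and $m$ in
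the imperfect case. We claim that, for fixed $\nu$,
\begin{equation}\label{eq:claim}
\Delta/\snr^2\to E\{\mu^2\}/(2M)\qquad\text{as }\snr\to0 .
\end{equation}
First fix $S$, and put $a=b+w=\alpha^2\mu$. By (\ref{eq:f}),
$f(r)=1+a(r-1)+O(\alpha^4)$ for each $r$, so
\[
\frac{\nu V}{\snr}=\frac V{\alpha^2}\to\frac\mu M\sum_{i=1}^M(R_i-1).
\]
Also by (\ref{eq:f}), $e^{-a}\le f(r)\le e^{ar}$. For $a\le1/4$ this gives
$|f(r)-1|/\alpha^2\le\mu(1+r)e^{r/4}$, which is square integrable under $q$.
By (\ref{eq:psi}) and dominated convergence,
\[
E_0\{\psi(\nu V)\,|\,S\}/\snr^2\to\mu^2/(2M).
\]
This proves (\ref{eq:claim}) in the imperfect case. In the perfect case,
apply $\Delta\le\nu\D$ and the proof of Proposition \ref{p:par} to each fixed
value of $|h|$. They bound the left side by $\nu b^2/\snr^2=|h|^4/\nu$. So
(\ref{eq:claim}) follows by dominated convergence if $E\{|h|^4\}<\infty$, and
by Fatou's lemma otherwise.

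In the perfect case $\nu\D^\phi=m\,\snr$. In the imperfect case,
\[
\nu\D^\phi=|d|^2\,\snr+\frac{\gamma^4}{2\nu}\,\snr^2+O(\snr^3).
\]
The stated derivatives follow from (\ref{eq:phase}) and (\ref{eq:claim}), and
the bit energies and slopes from (\ref{eq:wide}). In the perfect case the
value $\log2$ is the minimum, because $C_M^\phi\le m\,\snr$. \eop

\end{document}
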